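\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\A}{\mathsf A}
\newcommand{\B}{\mathsf B}
\newcommand{\Co}{\mathsf C}
\newcommand{\E}{\mathsf E}
\newcommand{\gi}[3]{#1{\to}#2{:}\,#3}
\newcommand{\ptp}{\mathrm{ptp}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\pin}{\mathit{in}}
\newcommand{\pout}{\mathit{out}}
\newcommand{\Zm}{\mathbb Z_m}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\title{The Price of Unknown Information:\\ An Exponential Lower Bound for Zielonka's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

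\begin{document}
\maketitle

\begin{abstract}
A choreography automaton is realised by its projections exactly when its language is closed under unknown information. If the language is only concurrency closed, Zielonka's theorem still provides a deterministic distributed implementation, in which participants exchange control data. The known constructions are exponential in the number of participants, and this was known to be necessary only for a restricted class of implementations.
We prove that it is necessary for all deterministic implementations. For $p$ participants and every $n\ge p^4$, some choreography automaton with at most $n$ states requires $n^{\Omega(p)}$ local states, although it never has more than two concurrent interactions. The exponent $\Theta(p)$ is optimal for choreographies of bounded concurrency. We also show that repairing a choreography by tagging its messages, while preserving its choices, can require $\Omega(p\log n)$ bits on a message, even if participants have unbounded memory. In contrast, nondeterministic implementations of size quadratic in $n$ exist for every fixed $p$.
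\end{abstract}

\section{Introduction}\label{sec:intro}

A choreography describes a message-passing protocol globally, whereas each participant sees only its own messages. Barbanera, Lanese and Tuosto~\cite{BLT23} determined when this partial view suffices under synchronous communication: the projections of a choreography automaton realise it if and only if its language is \emph{closed under unknown information} (CUI).

When CUI fails, the missing information can be supplied. The sequences of interactions are kept as they are, and two participants exchange some control data whenever they interact. By Zielonka's theorem~\cite{Zie87}, every regular language closed under swapping independent interactions can be recognised in this way, deterministically and with a finite amount of data. The question is how much.

Let the choreography have $n$ states and $p$ participants. A central coordinator needs $\log n$ bits to run it. The construction of Genest, Gimbert, Muscholl and Walukiewicz~\cite{GGMW10} gives each participant up to $4^{p^4}n^{p^2}$ states. The same paper proves a lower bound $2^{\Omega(p)}$, but only for \emph{locally rejecting} implementations. In these, a participant must notice as soon as its causal past has left the specification. Zielonka's theorem makes no such demand, since acceptance may depend on the final states of all participants together. Whether an exponential blow-up is necessary without this restriction was left open (see also the survey~\cite{Mus15}), and to the best of our knowledge it has remained so. A bound of the form $2^{\Omega(p)}$ also leaves room for a construction of size $f(p)\cdot n^{O(1)}$.

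We settle both points. The blow-up is exponential in $p$, and the degree in $n$ has to grow with $p$.

The obstacle is double counting. Suppose that a run splits into two branches, both of which add to a counter. When the branches meet, the value of the counter is the sum of their two values minus its value at the split. We arrange that neither branch can tell at which of $\Theta(p)$ points the split took place. Between them, they must then carry information on $\Theta(p)$ past values. The global automaton stores only the current one.

\medskip
\noindent\textbf{Contributions \& structure.}
Section~\ref{sec:prelim} fixes the setting.

Section~\ref{sec:lower} proves the main result (Theorem~\ref{thm:lower} and Corollary~\ref{cor:lower}). For $n\ge p^4$, deterministic implementations may need $n^{p/32-2}$ local states. The choreographies have seven kinds of message, each participant has at most four neighbours, and at most two interactions are ever concurrent.

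Section~\ref{sec:upper} shows that $p^{O(p^2)}n^{dp}$ local states suffice when at most $d$ interactions are concurrent (Theorem~\ref{thm:upper}). For every fixed $d\ge2$ the optimal degree in $n$ is therefore $\Theta(p)$. Without a bound on concurrency, a gap between $\Omega(p)$ and $O(p^2)$ remains.

Section~\ref{sec:tags} turns to the communicating systems of~\cite{BLT23}, which have no acceptance condition and may have infinitely many states. Some choreographies can be realised by tagging their messages, but only with tags of $\Omega(p\log n)$ bits (Theorem~\ref{thm:tags}).

Section~\ref{sec:guess} shows that the growth of the degree is due to determinism. If participants may guess, then $2^{O(p^4)}n^2$ local states always suffice (Theorem~\ref{thm:guess}).

Section~\ref{sec:related} discusses related work and Section~\ref{sec:conc} concludes.

\section{Choreographies and Their Implementations}\label{sec:prelim}

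Let $P$ be a set of $p\ge 2$ \emph{participants}, identified with $\{1,\dots,p\}$ when convenient. An \emph{interaction} $\alpha=\gi{\A}{\B}{\mathsf m}$ is a synchronous exchange of the message $\mathsf m$ between distinct participants. We put $\ptp(\alpha)=\{\A,\B\}$ and extend $\ptp$ to words. Alphabets of interactions are finite. We consider finite words only, as they determine the infinite words of a choreography automaton~\cite[Section~7]{BLT23}. Logarithms are in base $2$.

\begin{definition}[Choreographies]
An \emph{automaton} is a deterministic finite automaton over interactions, with a partial transition function. A \emph{choreography automaton}, or \emph{c-automaton}, is one whose states are all accepting~\cite{BLT20}.

Interactions $\alpha,\beta$ are \emph{independent} if $\ptp(\alpha)\cap\ptp(\beta)=\emptyset$. We write $w\sim w'$ if $w'$ is obtained from $w$ by repeatedly swapping adjacent independent interactions. A language is \emph{concurrency closed} if it is a union of $\sim$-classes.
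\end{definition}

The \emph{events} of a word are its positions. The \emph{causal order} is the least partial order that puts each event below every later event sharing a participant with it. The words equivalent to $w$ are the linearisations of this order. The \emph{width} of a word is the largest number of pairwise incomparable events. The width of a language is the largest width of its words; it is at most $p/2$. We apply terms defined for languages to automata as well.

An \emph{ideal} of $w$ is a downward closed set of events, which we identify with the corresponding subword. For ideals $I\subseteq J$ we have $J\sim I\cdot(J\setminus I)$. Let $\last_i(I)$ be the last event of $I$ involving participant $i$. The \emph{view} $I_i$ is the set of events below or equal to $\last_i(I)$, and is empty if there is no such event. For $R\subseteq P$ we put $I_R=\bigcup_{i\in R}I_i$, so that $I_P=I$. The word $w$ is an ideal of itself, which gives a meaning to $w_i$ and $w_R$.

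\begin{definition}[Implementation~\cite{Zie87}]\label{def:impl}
An \emph{asynchronous automaton} consists of
\begin{itemize}
\item a finite set $Q_i$ of \emph{local states}, with an initial one, for each $i\in P$;
\item a transition relation on $Q_i\times Q_j$ for each interaction $\gi ij{\mathsf m}$;
\item a set of accepting \emph{configurations}, that is, of elements of $\prod_{i\in P}Q_i$.
\end{itemize}
An interaction updates the states of its two participants according to its relation and leaves the other states unchanged. A word is accepted if it can lead from the initial configuration to an accepting one.

An \emph{implementation} of $L$ is an asynchronous automaton accepting exactly $L$. It is \emph{deterministic} if its transition relations are partial functions. Its \emph{size} is $\max_i|Q_i|$.
\end{definition}

Zielonka's model also allows actions with any number of participants, so lower bounds for our model hold for his. Independent interactions act on disjoint components of a configuration, which gives the following.

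\begin{fact}\label{fact:view}
In a deterministic asynchronous automaton, equivalent words lead to the same configuration, or both lead to none. If $w$ leads to a configuration, the state of $i$ in it is the state of $i$ after $w_i$.
\end{fact}

\section{The Lower Bound}\label{sec:lower}

\subsection{A Relay Choreography}

Fix $k\ge1$ and $m\ge2$. There are $4k+2$ participants. Each \emph{layer} $t\in\{1,\dots,k\}$ has two pairs $\A_t^c,\B_t^c$, one for each $c\in\{0,1\}$. The two remaining participants are the \emph{endpoints} $\E^0,\E^1$, also written $\A_{k+1}^0,\A_{k+1}^1$.

The choreography moves tokens between $4k+2$ \emph{places}: $\pin_t^c$ for $1\le t\le k+1$, and $\pout_t^c$ for $1\le t\le k$. The following interactions, for $1\le t\le k$ and $c\in\{0,1\}$, are called \emph{moves}.
\[
\begin{array}{l|l|l}
\text{move}&\text{source}&\text{target}\\\hline
\gi{\A_t^c}{\B_t^c}{\mathsf{go}} & \pin_t^c & \pout_t^c\\
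\gi{\A_t^c}{\B_t^c}{\mathsf{inc}} & \pout_t^c & \pout_t^c\\
\gi{\A_t^c}{\A_{t+1}^0}{\mathsf{go}} & \pout_t^c & \pin_{t+1}^0\\
\gi{\B_t^c}{\A_{t+1}^1}{\mathsf{go}} & \pout_t^c & \pin_{t+1}^1
\end{array}
\]
Inspection of the table shows that
\begin{equation}\label{eq:share}
\text{if the target of $\alpha$ is the source of $\beta$, then $\alpha$ and $\beta$ share a participant.}
\end{equation}
There are also five \emph{final} interactions from $\E^0$ to $\E^1$, which we denote by their messages $\mathsf{close}$, $\mathsf f_1$, $\mathsf f_2$, $\mathsf f_3$ and $\mathsf{zero}$. On $\Zm$, let $f_1$ be $r\mapsto r+1$, let $f_2$ exchange $0$ and $1$, and let $f_3$ send $1$ to $0$; both $f_2$ and $f_3$ fix all other elements. It is well known that these three maps generate all maps $\Zm\to\Zm$.

\begin{definition}[Relay]
The c-automaton $\mathcal R_{k,m}$ has \emph{open} states $(\mu,r)$, where $\mu$ is a multiset of at most two places and $r\in\Zm$, and \emph{closed} states $r\in\Zm$. The initial state is $(\emptyset,0)$. The transitions are exactly the following.
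\begin{itemize}
\item In an open state, a move removes one token from its source \emph{if there is one}, and then adds a token to its target. It adds $1$ to $r$ if its message is $\mathsf{inc}$. It is enabled if the result has at most two tokens.
\item The interaction $\mathsf{close}$ leads from $(\{\pin_{k+1}^0,\pin_{k+1}^1\},r)$ to the closed state $r$.
\item The interaction $\mathsf f_j$ leads from the closed state $r$ to $f_j(r)$, and $\mathsf{zero}$ is a loop on the closed state $0$.
\end{itemize}
\end{definition}

A move whose source is empty thus creates a token. This lets a run split at any layer, with no message announcing the split and no record of the route taken by the first token.

\begin{lemma}\label{lem:relay}
$\mathcal R_{k,m}$ has at most $(4k+2)^2m$ states, is concurrency closed, and has width at most $2$.
\end{lemma}
\begin{proof}
The number of states is $\bigl(\binom{4k+4}{2}+1\bigr)m\le(4k+2)^2m$.

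Let $\alpha,\beta$ be independent. We show that from any state, $\alpha\beta$ and $\beta\alpha$ lead to the same state or are both disabled. They cannot both be final.

Suppose that both are moves. Both are disabled in closed states, so consider an open state, and ignore the bound on tokens for a moment. By~\eqref{eq:share}, the target of either move differs from the source of the other. In either order, the effect on $\mu$ is therefore to perform the two removals, which commute, and then the two additions. The effects on $r$ commute too. No move decreases the number of tokens, so each order is enabled exactly when the common result has at most two tokens.

Suppose that $\alpha$ is a move and $\beta$ is final. Then $\beta\alpha$ is disabled, since $\beta$ leads to a closed state. As $\alpha$ involves no endpoint, it leads to an open state with a token outside $\pin_{k+1}^0$ and $\pin_{k+1}^1$. So $\alpha\beta$ is disabled as well.

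Finally, an accepted word creates at most two tokens. By~\eqref{eq:share}, the moves of each token form a chain in the causal order. The final interactions, if any, extend either chain, because both chains then end at an endpoint. Hence the width is at most~$2$.
\end{proof}

\subsection{What the Endpoints Must Know}

Fix a deterministic implementation of $\mathcal R_{k,m}$ of size $N$. After $\mathsf{close}$ the endpoints need not know $r$, since the acceptance condition can consult all participants. The interactions $\mathsf f_j$ force them to know it up to a short list.

For a pair $\tau$ of local states of the endpoints, let $\Lambda(\tau)$ be the set of $r\in\Zm$ for which some word leads $\mathcal R_{k,m}$ to the closed state $r$ and leads the endpoints to $\tau$.

\begin{lemma}\label{lem:list}
For every $\tau$, we have $m^{|\Lambda(\tau)|}\le N^2$.
\end{lemma}
\begin{proof}
Assume $\Lambda(\tau)\ne\emptyset$. For each $g:\Zm\to\Zm$ choose a word $v_g$ over $\mathsf f_1,\mathsf f_2,\mathsf f_3$ that acts as $g$ on closed states. This word involves only the endpoints and is enabled in every closed state. It therefore leads the endpoints from $\tau$ to some pair $\tau_g$.

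Suppose that $\tau_g=\tau_h$, and let $w$ witness $r\in\Lambda(\tau)$. Then $wv_g$ and $wv_h$ lead to the same configuration, so they have the same continuations in the language. Distinct closed states are separated by a word in $\mathsf f_1^*\mathsf{zero}$. Hence $g(r)=h(r)$.

So $\tau_g$ determines the restriction of $g$ to $\Lambda(\tau)$. There are $m^{|\Lambda(\tau)|}$ restrictions and at most $N^2$ pairs.
\end{proof}

We use Shannon entropy $\mathrm H$ and mutual information $\mathrm I$ of finite random variables, with their basic properties~\cite{CT06}.

\begin{lemma}\label{lem:info}
Let $X$ be uniform on $\Zm$ and independent of $Z$. Let $Y,Y'$ be independent given $(X,Z)$. If each value of $(Y,Y')$ leaves at most $\ell$ possible values for $X$, then
\[
\mathrm I(X;Y\mid Z)+\mathrm I(X;Y'\mid Z)\ \ge\ \log(m/\ell).
\]
\end{lemma}
\begin{proof}
We have $\mathrm I(X;Y,Y'\mid Z)=\log m-\mathrm H(X\mid Y,Y',Z)\ge\log(m/\ell)$. The same quantity equals $\mathrm H(Y,Y'\mid Z)-\mathrm H(Y,Y'\mid X,Z)$. The first term is at most $\mathrm H(Y\mid Z)+\mathrm H(Y'\mid Z)$. The second equals $\mathrm H(Y\mid X,Z)+\mathrm H(Y'\mid X,Z)$ by conditional independence.
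\end{proof}

\begin{theorem}[Lower bound]\label{thm:lower}
Every deterministic implementation of $\mathcal R_{k,m}$ has size at least $(m/k)^{k/2}/m$.
\end{theorem}
\begin{proof}
If the size $N$ is at least $m^{k/2}$ we are done. Otherwise, Lemma~\ref{lem:list} gives $|\Lambda(\tau)|\le k$ for all~$\tau$.

\emph{Runs with one token.}
A \emph{route} is a vector $c\in\{0,1\}^{k+1}$. For a route $c$ and $s\in\Zm^k$, put $s_0=0$ and let $u(c,s)$ be the concatenation, for $t=1,\dots,k$, of the words
\[
(\gi{\A_t^{c_t}}{\B_t^{c_t}}{\mathsf{go}})\cdot
(\gi{\A_t^{c_t}}{\B_t^{c_t}}{\mathsf{inc}})^{(s_t-s_{t-1})\bmod m}\cdot\pi_t ,
\]
where $\pi_t$ is the move with source $\pout_t^{c_t}$ and target $\pin_{t+1}^{c_{t+1}}$. The word $u(c,s)$ is accepted. It takes a single token to $\pin_{k+1}^{c_{k+1}}$, and the counter has value $s_t$ after layer $t$. Let $\sigma(c,s)$ be the local state of $\E^{c_{k+1}}$ after $u(c,s)$, and put
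\[
Y_c(s)=(\sigma(c,s),s_k).
\]
Let $s$ be uniformly random, and define $J(c,i)=\mathrm I(s_i;Y_c(s)\mid s_1,\dots,s_{i-1})$ for $1\le i\le k$. Since $Y_c$ takes at most $Nm$ values, the chain rule gives, for every route $c$,
\begin{equation}\label{eq:budget}
\sum_{i=1}^k J(c,i)=\mathrm I(s;Y_c(s))\le\log(Nm).
\end{equation}

\emph{Runs that split at layer $i$.}
Fix $c$ and $i$, and let $c^{(i)}$ be obtained from $c$ by flipping all of $c_{i+1},\dots,c_{k+1}$. Let $s'\in\Zm^k$ agree with $s$ in its first $i$ coordinates. Then
\[
u(c,s)=xy\qquad\text{and}\qquad u(c^{(i)},s')=xz,
\]
where $x$ is the common prefix ending just before the move that leaves layer $i$.

The words $y$ and $z$ have no participant in common. In layer $i$, one of them uses only $\A_i^{c_i}$ and the other only $\B_i^{c_i}$. In each later layer they use different pairs, and they reach different endpoints.

After $xy$, the first move of $z$ creates a second token, and the rest of $z$ takes it to the other endpoint. Hence $xyz\cdot\mathsf{close}$ is accepted and leads to the closed state
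\[
r=s_k+s'_k-s_i .
\]
Since $xyz\sim xzy$, Fact~\ref{fact:view} shows that the endpoints are in the states $\sigma(c,s)$ and $\sigma(c^{(i)},s')$ after $xyz$. These determine their pair of states $\tau$ after $\mathsf{close}$, and $r\in\Lambda(\tau)$. Therefore the pair $(Y_c(s),Y_{c^{(i)}}(s'))$ leaves at most $k$ possible values for $s_i$.

Now let $s$ be uniform, and draw $s'_{i+1},\dots,s'_k$ uniformly and independently. Then $s'$ is uniform too, and $Y_c(s)$ and $Y_{c^{(i)}}(s')$ are independent given $s_1,\dots,s_i$. Lemma~\ref{lem:info}, with $X=s_i$ and $Z=(s_1,\dots,s_{i-1})$, yields
\begin{equation}\label{eq:pair}
J(c,i)+J(c^{(i)},i)\ge\log(m/k).
\end{equation}

\emph{Averaging.}
The map $c\mapsto c^{(i)}$ is a bijection on routes. By~\eqref{eq:pair}, the average of $J(c,i)$ over all routes is at least $\frac12\log(m/k)$. Summing over $i$ and using~\eqref{eq:budget}, we get $\log(Nm)\ge\frac k2\log(m/k)$.
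\end{proof}

\begin{corollary}\label{cor:lower}
Let $p\ge6$ and $n\ge p^4$. There is a concurrency closed c-automaton of width at most $2$, with at most $p$ participants, $O(p)$ interactions and at most $n$ states, whose deterministic implementations all have size
\[
N\ge n^{p/32-2}\qquad\text{and}\qquad N\ge\gamma_p\,n^{p/8-2},
\]
where $\gamma_p>0$ depends only on $p$.
\end{corollary}
\begin{proof}
Take $\mathcal R_{k,m}$ with $k=\lfloor(p-2)/4\rfloor\ge(p-5)/4$ and $m=\lfloor n/p^2\rfloor$. Lemma~\ref{lem:relay} gives the stated properties of the automaton. We have $m/k\ge 2n/p^3\ge n^{1/4}$ and $m\le n$, so Theorem~\ref{thm:lower} gives $N\ge n^{k/8-1}\ge n^{p/32-2}$. The second bound follows from $N\ge k^{-k/2}m^{k/2-1}$ and $n/(2p^2)\le m\le n$.
\end{proof}

With $n=p^4$, a choreography of size polynomial in $p$ requires $2^{\Omega(p\log p)}$ local states. Letting $n$ grow for fixed $p$ excludes constructions of size $f(p)\,n^{o(p)}$, whatever the function~$f$.

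\section{A Matching Bound for Bounded Width}\label{sec:upper}

We now refine the classical constructions to take the width into account. The ingredients are known: bounded time-stamps~\cite{Zie87,MS97}, the recombination of states~\cite{CMZ93,GGMW10}, and zones~\cite{GM06}. We give the whole argument, since the count depends on exactly what is stored.

Let $L$ be a nonempty concurrency closed language of width at most $d$, accepted by an automaton with $n$ states. In the minimal complete automaton of $L$, independent interactions commute from every state. Write $\delta(I)$ for the state that it reaches on $I$. A word is \emph{live} if it is a prefix of a word of $L$. Live words have width at most $d$, reach at most $n$ states altogether, and have only live ideals. Below, ``determines'' refers to a function depending on $L$ alone.

\begin{lemma}\label{lem:diamond}
For ideals $I,J$ of a word, the states $\delta(I\cap J)$, $\delta(I)$, $\delta(J)$ and the set $\ptp(J\setminus I)$ determine $\delta(I\cup J)$.
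\end{lemma}
\begin{proof}
The events of each participant form a chain, so $I\setminus J$ and $J\setminus I$ share no participant. Choose any word $z$ with $\ptp(z)\subseteq\ptp(J\setminus I)$ that leads from $\delta(I\cap J)$ to $\delta(J)$; the word $J\setminus I$ is one. Then
\[
\delta(I\cup J)=\delta\bigl(J\cdot(I\setminus J)\bigr)=\delta\bigl((I\cap J)\cdot z\cdot(I\setminus J)\bigr)=\delta(I\cdot z).\qedhere
\]
\end{proof}

We give each event $e$ a \emph{name}, by induction on the causal order. Let $U$ be the set of events strictly below $e$. The name of $e$ is $(\ptp(e),\nu)$, where $\nu\in\{0,\dots,p^2\}$ is least such that this pair is not the name of any event $\last_j(U_i)$ with $i,j\in P$.

\begin{lemma}\label{lem:names}
Let $w$ be a word.
\begin{enumerate}
\item For an ideal $I$ and $R\subseteq P$, each maximal event of $I\cap w_R$ is $\last_h(I)$ for some $h\in P$.
\item Distinct events in $\{\last_j(w_i)\mid i,j\in P\}$ have distinct names.
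\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $g$ be such an event. If $g=\last_i(w)$ for some $i\in R$, take $h=i$. Otherwise, for some participant $h$ of $g$, the next event of $h$ lies in $w_R$. By maximality it is not in $I$, so $g=\last_h(I)$.

(2) Events with the same name have the same participants and are thus comparable. Suppose that $e=\last_j(w_i)$ has the same name as some $e'$ strictly above it. Let $U$ be the set of events strictly below $e'$. Choose a maximal event of $U\cap w_i$ above or equal to $e$. By~(1) it is $\last_h(U)$ for some $h$. Then $e\in U_h\subseteq w_i$, so $e=\last_j(U_h)$. This contradicts the choice of the name of $e'$.
\end{proof}

\begin{definition}[Summary]
The \emph{summary} of an ideal $I$ consists of the three functions
\[
F_I(R)=\delta(I_R),\qquad G_I(R,R')=\ptp(I_R\setminus I_{R'}),\qquad M_I(i,j)=\text{the name of }\last_j(I_i),
\]
where $R,R'\subseteq P$ and $i,j\in P$. The last function is partial.
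\end{definition}

\begin{lemma}\label{lem:merge}
For $X,Y\subseteq P$, the summaries of $w_X$ and $w_Y$ determine that of $w_{X\cup Y}$. For an interaction $\alpha$ with $D=\ptp(\alpha)$, the summary of $w_D$ and $\alpha$ determine the summary of $w_D\cdot\alpha$.
\end{lemma}
\begin{proof}
Put $A=w_X$, $B=w_Y$ and $U=A\cup B$. Let $H$ be the set of $h$ such that $\last_h(B)=\last_{h'}(A)$ for some $h'$. By Lemma~\ref{lem:names}(2), $H$ is found by comparing the names $M_B(h,h)$ and $M_A(h',h')$. By Lemma~\ref{lem:names}(1), each maximal event of $A\cap B$ is a last event both in $A$ and in $B$. Hence $A\cap B=B_H$, and we obtain
\[
S=\ptp(B\setminus A)=G_B(P,H).
\]
We have $U_i=B_i$ for $i\in S$, and $U_i=A_i$ otherwise. This gives $M_U$.

For $R\subseteq P$ put
\[
R^*=\ptp(B_{R\cap S}\setminus A)=G_B(R\cap S,H),\qquad \widehat R=(R\setminus S)\cup R^*.
\]
We claim that $B_{R\cap S}\cap A=A_{R^*}$. If $j\in R^*$, then $B_{R\cap S}$ contains an event of $j$ outside $A$, and so contains $A_j$. Conversely, let $e\in A\cap B_i$ with $i\in R\cap S$. Take an increasing chain from $e$ to $\last_i(B)$ in which consecutive events share a participant. Its last event is outside $A$. If $j$ is a participant shared at the step where the chain leaves $A$, then $j\in R^*$ and $e\in A_j$. This proves the claim.

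It follows that $U_R=A_{\widehat R}\cup B_{R\cap S}$, that these two ideals intersect in $A_{R^*}$, and that $\ptp(B_{R\cap S}\setminus A_{\widehat R})=R^*$. Lemma~\ref{lem:diamond} now gives $F_U(R)$. Moreover, $U_R\cap A=A_{\widehat R}$ and $U_R\setminus A=B_{R\cap S}\setminus B_H$. Hence
\[
G_U(R,R')=G_A(\widehat R,\widehat{R'})\ \cup\ G_B\bigl(R\cap S,(R'\cap S)\cup H\bigr).
\]

For the second statement, put $U=w_D$ and $W=U\cdot\alpha$. The events strictly below the new event are those of $U$, so $M_U$ gives its name. Further, $W_R=W$ if $R$ meets $D$, and $W_R=U_R$ otherwise. Since $U=U_P$, all three functions of $W$ can be read off from those of $U$, the interaction $\alpha$ and the new name.
\end{proof}

\begin{lemma}\label{lem:count}
Live words have at most $p^{O(p^2)}n^{dp}$ distinct summaries.
\end{lemma}
\begin{proof}
Let $w$ be live. There are $p^{O(p^2)}$ possibilities for $M_w$. Let $c_{ij}$ be the number of events of $j$ in $w_i$. The \emph{type} of $w$ records, for each $j$, all comparisons among $0,c_{1j},\dots,c_{pj}$. There are at most $(p+1)^{p^2}$ types. The type determines $G_w$, because $j\in G_w(R,R')$ if and only if $\max_{i\in R}c_{ij}>\max_{i\in R'}c_{ij}$, where $\max\emptyset=0$.

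For an event $e$ let $K(e)=\{i\mid e\in w_i\}$, and let $\mathcal K$ be the family of these nonempty sets. The \emph{zone} of $X\in\mathcal K$ is $\{e\mid K(e)=X\}$. If $e$ is the $r$-th event of $j$, then $K(e)=\{i\mid c_{ij}\ge r\}$. So the type determines $\mathcal K$ and the participants of each zone.

By Dilworth's theorem, the events of $w$ are covered by $d$ chains. Along a chain $K(e)$ can only shrink, so $|\mathcal K|\le dp$. For $X\in\mathcal K$ let $I^X$ be the ideal $\{e\mid K(e)\supseteq X\}$. For a given type there are at most $n^{dp}$ possibilities for the states $\delta(I^X)$. It remains to show that they determine $F_w$.

For $\mathcal U\subseteq\mathcal K$ upward closed under inclusion, let $I(\mathcal U)=\{e\mid K(e)\in\mathcal U\}$. We obtain $\delta(I(\mathcal U))$ by induction on $|\mathcal U|$. For empty $\mathcal U$ it is the initial state. Otherwise choose a minimal $X\in\mathcal U$, so that $I(\mathcal U)=I(\mathcal U\setminus\{X\})\cup I^X$. These two ideals intersect in $I(\{Y\in\mathcal K\mid Y\supsetneq X\})$, and the second minus the first is the zone of $X$. So the induction hypothesis and Lemma~\ref{lem:diamond} apply. Finally, $w_R=I(\{X\in\mathcal K\mid X\cap R\neq\emptyset\})$.
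\end{proof}

\begin{theorem}[Upper bound]\label{thm:upper}
A concurrency closed language of width at most $d$, accepted by an automaton with $n$ states, has a deterministic implementation of size $p^{O(p^2)}n^{dp}$.
\end{theorem}
\begin{proof}
The empty language is trivial. Otherwise, the local states are the summaries of live words, and after $w$ participant $i$ holds the summary of $w_i$. After an interaction $\alpha$ with participants $D$, both have the view $w_D\cdot\alpha$. By Lemma~\ref{lem:merge}, its summary is a function of $\alpha$ and their previous states. The transition is defined exactly when this view is live, which the summary reveals. Thus every word of $L$ has a run.

By repeated use of Lemma~\ref{lem:merge}, the configuration reached on $w$ determines the summary of $w_P=w$, and so determines whether $w\in L$. We choose the accepting configurations accordingly. Lemma~\ref{lem:count} bounds the size.
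\end{proof}

Together with Corollary~\ref{cor:lower}, this determines the degree up to a constant factor.

\begin{corollary}
Fix $d\ge2$. Let $e_d(p)$ be the infimum of the numbers $e$ such that all concurrency closed c-automata of width at most $d$, with $p$ participants and $n$ states, have deterministic implementations of size $O_p(n^e)$. Then $p/8-2\le e_d(p)\le dp$.
\end{corollary}

\section{Realisation with Tagged Messages}\label{sec:tags}

In~\cite{BLT23}, a \emph{communicating system} $S$ assigns to each participant a prefix-closed language of its own send and receive actions. These languages need not be regular. The semantics $\sem S$ is the set of interaction words whose projection on every participant lies in that participant's language. There is no acceptance condition, so a forbidden interaction has to be prevented by its own two participants.

We let such systems attach control data to messages. For a \emph{tag} $\theta$, let $\alpha^\theta$ be $\alpha$ with its message $\mathsf m$ replaced by $(\mathsf m,\theta)$. Let $\bar v$ be the word $v$ with all tags erased.

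\begin{definition}[Tagged realisation]
Let $L$ be the language of a c-automaton and $\Theta$ a finite set. A \emph{realisation of $L$ with tags $\Theta$} is a system $S$ over tagged messages such that, for all $v\in\sem S$ and all interactions $\alpha$,
\[
\bar v\cdot\alpha\in L\iff v\cdot\alpha^\theta\in\sem S\text{ for some }\theta\in\Theta .
\]
\end{definition}

So the tags neither add a behaviour nor take a choice away from the participants. With a single tag the condition says that $\sem S=L$. By~\cite[Section~3]{BLT23}, one tag suffices exactly when $L$ is CUI. The number of tags thus measures how far $L$ is from being CUI.

\begin{example}
Let $L$ consist of the words in which each of $\gi\A\B{\mathsf m}$, $\gi\Co{\mathsf D}{\mathsf n}$ and $\gi\Co\B{\mathsf r}$ occurs at most once, and $\mathsf r$ does not come first. This language is shown not to be CUI in~\cite[Section~7]{BLT23}. Two tags suffice. Participant $\Co$ tags $\mathsf r$ with a bit telling whether it has sent $\mathsf n$, and $\B$ accepts $\mathsf r$ if this bit is set or if it has received $\mathsf m$.\hfill$\diamond$
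\end{example}

Any tagged realisation can be made deterministic by ordering $\Theta$ and always using the least available tag. For $v\in\sem S$, the tags available for $\alpha$ depend only on the projections of $v$ on the two participants of $\alpha$. Taking these projections as local states gives the \emph{canonical implementation} of $S$. It is a deterministic implementation of $L$ in which every configuration is accepting, except that its sets of local states may be infinite. Fact~\ref{fact:view} still applies.

Call $L$ \emph{forward closed} if $w\alpha,w\beta\in L$ implies $w\alpha\beta\in L$ for independent $\alpha,\beta$. The following criterion is known for asynchronous automata~\cite{SEM03}; the bound comes from Section~\ref{sec:upper}.

\begin{proposition}\label{prop:tags}
The language $L$ of a c-automaton has a tagged realisation if and only if it is concurrency closed and forward closed. In that case, for $n$ states and width at most $d$, tags of $2dp\log n+O(p^2\log p)$ bits suffice.
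\end{proposition}
\begin{proof}
In the canonical implementation, independent interactions act on disjoint components and all configurations accept. So both closure properties are necessary.

Conversely, assume both. Let $w\in L$ and $D=\ptp(\alpha)$. Then $w\sim w_D\cdot v$, where $v$ involves no participant in $D$. If $w\alpha\in L$, then $w_D\alpha\in L$ by concurrency closure and prefix closure. If $w_D\alpha\in L$, then $w\alpha\in L$ by forward closure and induction along $v$. Hence the implementation of Theorem~\ref{thm:upper} can perform $\alpha$ after $w$ exactly when $w\alpha\in L$.

Take as tags the pairs of its local states. A participant allows $\alpha^\theta$ if its own component of $\theta$ is its current state and the transition for $\alpha$ is defined on $\theta$. It then updates its state according to that transition. The only tag that both participants can allow is their current pair of states, so the system simulates the implementation exactly.
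\end{proof}

The relay is not forward closed, so a lower bound on tags needs a different choreography.

\begin{theorem}[Lower bound on tags]\label{thm:tags}
For all $h,m\ge2$ there is a c-automaton with $4h+2$ participants and at most $25^hm$ states whose language is finite and has a tagged realisation, but has none with fewer than $m^{h/2-1}$ tags.
\end{theorem}
\begin{proof}
\emph{The choreography.}
Put $k=2h-1$ and $[k]=\{1,\dots,k\}$. The participants are $\A_i^0,\A_i^1$ for $i\in[k]$, together with $\Co^0,\Co^1,\E^0,\E^1$. There are four kinds of interaction, where $b\in\{0,1\}$ and $a\in\Zm$.
\begin{itemize}
\item A \emph{choice} $\gi{\A_i^0}{\A_i^1}{a}$ is enabled if pair $i$ has not yet made a choice.
\item A \emph{notice} $\gi{\A_i^b}{\Co^b}{\mathsf{go}}$ is enabled if pair $i$ has made its choice, this notice has not occurred, and $\Co^b$ has not yet reported.
\item A \emph{report} $\gi{\Co^b}{\E^b}{\mathsf{go}}$ is enabled if it has not occurred.
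\item An \emph{announcement} $\gi{\E^0}{\E^1}{a}$ is enabled if both reports have occurred, every pair has sent at least one notice, there has been no announcement, and $a$ is the sum of the chosen values.
\end{itemize}
The automaton records one of five statuses for each pair, one of five phases for the reports and the announcement, and the current sum. It has at most $5^{k+1}m=25^hm$ states.

Whether a choice, notice or report is enabled depends only on the histories of its two participants. Independent interactions of these kinds therefore neither enable nor disable each other, and their effects commute. When an announcement is enabled, no other interaction is enabled, then or afterwards. The interaction just before an announcement must be a report, which is not independent of it. Indeed, after both reports only a choice could intervene, and the pair making it would have sent no notice. So the language is concurrency closed and forward closed, and Proposition~\ref{prop:tags} gives a realisation.

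\emph{The lower bound.}
Consider the canonical implementation of a realisation with tags $\Theta$. Let $X^0,X^1\subseteq[k]$ have $h$ elements each, with $X^0\cap X^1=\{i\}$; then $X^0\cup X^1=[k]$. For $a\in\Zm^k$ consider the following run. Each pair $j$ chooses $a_j$. Then, for each $b$, the pairs in $X^b$ send their notices to $\Co^b$ in increasing order, and $\Co^b$ reports.

The view of $\E^b$ consists of the choices of the pairs in $X^b$, their notices to $\Co^b$, and the report of $\Co^b$. By Fact~\ref{fact:view}, the tag $\theta^b$ of this report depends only on $X^b$ and $(a_j)_{j\in X^b}$. The report is the whole local history of $\E^b$. Hence $(\theta^0,\theta^1)$ determines which announcement is enabled, and so determines $\sum_{j\in[k]}a_j$. Put
\[
Y^b(X^b)=\Bigl(\theta^b,\ \sum_{j\in X^b}a_j\Bigr).
\]
The two partial sums minus the total give $a_i$, so $Y^0(X^0)$ and $Y^1(X^1)$ determine $a_i$. For uniform $a$, they are independent given $a_i$. By Lemma~\ref{lem:info} with $\ell=1$ and constant $Z$,
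\begin{equation}\label{eq:overlap}
\mathrm I(a_i;Y^0(X^0))+\mathrm I(a_i;Y^1(X^1))\ge\log m .
\end{equation}
On the other hand, the $a_j$ are independent. For each $b$ and each $X$ of size $h$ we thus have
\[
\sum_{j\in X}\mathrm I(a_j;Y^b(X))\le \mathrm H(Y^b(X))\le\log(|\Theta|m).
\]
Choose $(X^0,X^1)$ uniformly among the pairs of sets considered. Given either set, $i$ is uniform in it. Averaging~\eqref{eq:overlap} therefore gives $\frac2h\log(|\Theta|m)\ge\log m$.
\end{proof}

For $m\ge25^h$ and $n=25^hm$, this is $\Omega(p\log n)$ bits. For fixed $p$ and growing $m$, the tags need asymptotically at least $(p-10)/8$ times as many bits as the state of the whole choreography.

\section{Nondeterministic Implementations}\label{sec:guess}

Both lower bounds rely on participants not knowing how the run will continue. If they may guess, they can pass the state of the choreography along a depth-first traversal of the run. Such a traversal crosses each link between two events at most twice, whatever the number of participants.

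A \emph{marking} of a word chooses for each event $e$ a \emph{mark} $h\in\ptp(e)$. The \emph{parent} of $e$ is the next event involving $h$, or an extra root $\top$ if there is none. This defines a tree in which the children of any node have distinct marks, and we order the children by their marks. The marking is \emph{good} if the post-order of this tree, with $\top$ omitted, extends the causal order.

\begin{lemma}\label{lem:good}
Every word has a good marking. The words with good markings form a concurrency closed language over marked interactions, accepted by an automaton with $2^{O(p^2)}$ states.
\end{lemma}
\begin{proof}
Regard $\top$ as a last event involving everybody, and search depth-first from it. At each node, go through its participants $h$ in increasing order. If the previous event of $h$ exists and is unvisited, mark it with $h$ and visit it. This builds the tree of a marking. As the graph searched is acyclic, the search finishes with an event only after finishing with all its predecessors. So the marking is good.

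Goodness depends only on the marked causal order, which gives concurrency closure.

Call $(e,e')$ a \emph{link} if $e$ and $e'$ are consecutive events of some participant. A marking is good exactly when the post-order respects all links. The events of a prefix form a forest. A root with mark $h$ is the last event of $h$, so the roots have distinct marks, and we name each tree after the mark of its root. Each of these trees is an interval of the eventual post-order. The automaton stores
\begin{itemize}
\item for each participant, the name of the tree containing its last event, if any;
\item the set $O$ of pairs $(a,b)$, with $a\ne b$, such that some link goes from tree $a$ to tree $b$.
\end{itemize}
The first item also tells which trees exist. There are at most $(p+1)^p2^{p^2}$ states.

On an event $e$ with participants $i<j$, the trees named $i$ and $j$, where they exist, become the subtrees of $e$, in that order. The automaton rejects if $(j,i)\in O$. Otherwise all links between these two trees, and from them to $e$, are respected. The automaton merges them with $e$ under the mark of $e$, adds the links reaching $e$ from other trees, and updates both items. At the end the remaining trees become the subtrees of $\top$, so it accepts if $a<b$ for all $(a,b)\in O$.
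\end{proof}

\begin{theorem}[Quadratic implementations]\label{thm:guess}
A concurrency closed language accepted by a possibly nondeterministic finite automaton with $n$ states has an implementation of size $2^{O(p^4)}n^2$.
\end{theorem}
\begin{proof}
The implementation guesses a mark at each event. It checks that the marking is good with the deterministic implementation given by Lemma~\ref{lem:good} and Theorem~\ref{thm:upper}. As the width is at most $p/2$, this component has size $2^{O(p^4)}$.

In addition, while there is a tree named $h$, participant $h$ holds a pair $(q,q')$ of states of the given automaton. Otherwise it holds no pair. The invariant is that the post-order word of that tree can lead from $q$ to $q'$.

At an event $\alpha$ with $r\in\{0,1,2\}$ children, the participants choose states $q_0,\dots,q_{r+1}$ such that the pairs they hold are, in order, $(q_0,q_1),\dots,(q_{r-1},q_r)$, and such that $q_r\xrightarrow{\alpha}q_{r+1}$. The marked participant then holds $(q_0,q_{r+1})$, and the other holds no pair. A configuration is accepting if the marking is good and the pairs held, taken in the order of the participants, chain from an initial state to an accepting one.

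By the invariant, an accepting run yields a good marking whose post-order word is accepted by the given automaton. Conversely, an accepting path for such a word supplies all the choices. Every word has a good marking, and the post-order word of a good marking is equivalent to the original word. By concurrency closure, the implementation accepts exactly the given language.
\end{proof}

A wrong guess may block a run or lead to a rejecting configuration. These implementations recognise the choreography, but are not realisations in the sense of Section~\ref{sec:tags}. Theorem~\ref{thm:tags} shows that no construction of this size can give such realisations in general.

\section{Related Work}\label{sec:related}

Zielonka's construction~\cite{Zie87} was simplified and made smaller in~\cite{CMZ93,GM06,GGMW10}, among others, and its time-stamping component is studied in~\cite{MS97}. The closest work to ours is~\cite{GGMW10}. Its lower bound uses a language of words in which consecutive actions share a process, and it depends on local rejection. Our relay can be seen as a version of that language with two paths and a counter. Lemma~\ref{lem:list} takes the place of local rejection, and the hidden split puts $n$ in the base of the exponential. Theorem~\ref{thm:upper} follows the methods of these papers and adds the dependence on the width.

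For acyclic communication graphs, Krishna and Muscholl~\cite{KM13} obtain deterministic implementations of quadratic size. The graph of the relay has degree at most four and bounded pathwidth, since edges stay within a layer or join consecutive ones. So no polynomial bound extends from trees to graphs of bounded treewidth.

Baudru and Morin~\cite{BM06} construct nondeterministic implementations of size polynomial in $n$, with a degree that depends on the alphabet. We know of no earlier general construction whose degree is an absolute constant, as it is in Theorem~\ref{thm:guess}. The use of depth-first search to sort an acyclic graph is classical.

The entropy calculations follow the direct-sum method of communication complexity~\cite{CSWY01}. The difficulty of summing values that arrive along overlapping paths is familiar from aggregation in sensor networks~\cite{NGSA04}. Our contribution is to produce this situation with a small concurrency closed automaton, in a way that global acceptance cannot circumvent.

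Di Giusto, Lozes and Urso~\cite{DLU25} and Li and Stutz~\cite{LS26} study the decision problem of synchronous realisability without control data, for specifications read up to concurrency. Choreographies can also be repaired by inserting interactions~\cite{LMZ13}, whereas tags leave the sequences of interactions unchanged. Asynchronous automata that can be run without global acceptance are studied in~\cite{SEM03,ADGS13}.

\section{Concluding Remarks}\label{sec:conc}

CUI identifies the choreographies that need no control data. We have shown that the others can need $\Omega(p\log n)$ bits, both in the memory of a deterministic implementation and on the messages of a realisation. In particular, Zielonka's theorem has no polynomial deterministic version, and for bounded concurrency the optimal degree in $n$ is linear in the number of participants.

\medskip
\noindent\textbf{Future work.}
Three questions are left open. For unbounded width, the optimal degree lies between $p/8-2$ and $p^2/2$, and we do not know its order of growth. Theorem~\ref{thm:tags} uses automata with exponentially many states in $p$, and we do not know whether $\Omega(p\log n)$-bit tags are needed when $n$ is polynomial in $p$. Finally, the factor $2^{O(p^4)}$ in Theorem~\ref{thm:guess} serves only to check the marking. A check of polynomial size would give nondeterministic implementations polynomial in both $n$ and $p$.

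\end{document}
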